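\documentclass[11pt,twoside]{article}
\usepackage[textwidth=6in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\var}{var}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip\noindent}

\begin{document}

\title{\textbf{BALANCING MASS AND COUNTING JUMPS IN RANDOM METASTABLE SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
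\maketitle

\begin{abstract}\noindent
A randomly forced system is metastable if it lingers in one of several regions and only rarely moves between them. For random perturbations of a piecewise expanding interval map with several invariant subintervals, Gonz\'alez-Tokman and Peters described the associated open systems, and showed that an averaged Markov chain governs both the jumps and the diffusion coefficient. We give a short proof of these three theorems. One finite-time estimate on inverse branches shows that the masses of the subintervals obey the forward equation of a Markov chain, up to a negligible error. The diffusion coefficient is read off from this equation, and the law of the jumps follows by computing their expected number. We use no multiplicative ergodic theory, spectral perturbation theorem or growth lemma, and no hypothesis on the open system.
\end{abstract}

\tableofcontents

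\section{Introduction}
A molecule may keep one shape for a long time before switching to another, and floating debris may circle an ocean gyre for years before leaving it. Such systems are called metastable. They have two time scales: a fast one, on which equilibrium is reached inside a region, and a slow one, on which mass passes between regions. On the slow scale one expects to see a finite state Markov chain.

\medskip\noindent
For piecewise expanding interval maps, the spectral treatment of this picture goes back to Keller and Liverani \cite{KL}. Gonz\'alez-Tokman, Hunt and Wright \cite{GHW} found the limit of the invariant density as the holes joining the regions shrink. Dolgopyat and Wright \cite{DW} then proved convergence of the jumps and of the rescaled diffusion coefficient, using open transfer operators and a growth lemma. B\'alint and Kom\'alovics \cite{BK} have recently obtained analogous results, again with a growth lemma, when one region shrinks to a point.

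\medskip\noindent
Independent random perturbations are treated, in the annealed sense, by Bahsoun and Vaienti \cite{BaV} and by Marcondes and Vaienti \cite{MV}. The quenched problem, with arbitrary invertible ergodic driving, was solved by Gonz\'alez-Tokman and Peters. They identified the limiting invariant density in \cite{GP1}, and extended the theorems of \cite{DW} in \cite{GP2}. The proof in \cite{GP2} first analyses the open systems, through Crimmins' stability theorem for Oseledets splittings \cite{Cr}, the perturbation formula of \cite{AFGV}, and the decomposition of densities into regular and saltus parts. A random growth lemma and an induction on the number of jumps come next. The diffusion coefficient is then obtained with the help of \cite{GP1} and the quenched Central Limit Theorem (CLT) of \cite{DFGV}.

\medskip\noindent
Here we prove the three main theorems of \cite{GP2} without any of these tools. Apart from textbook analysis and probability, our only input is the classical spectral gap of the unperturbed map.

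\subsection{Statement of main results}
Let $T^0$ be a piecewise expanding map of $I=[-1,1]$ with invariant subintervals $I_1,\dots,I_m$. Each $I_j$ carries a mixing absolutely continuous invariant probability measure (ACIM) $\mu_j$ with density $\phi_j$. The perturbations $T^\e_\om$ are driven by an invertible ergodic system $(\Omega,\mathcal F,\PP,\sigma)$, and $\cL^\e_\om$ are their Perron--Frobenius operators. We write $T_\om^{\e\,(n)}=T^\e_{\sigma^{n-1}\om}\circ\dots\circ T^\e_\om$, and likewise for operators and multipliers. For $i\ne k$, the hole $H^\e_{i,k,\om}=I_i\cap(T^\e_\om)^{-1}(I_k)$ has $\mu_i$-measure $\e\beta_{i,k,\om}+o(\e)$. The precise assumptions are in Section~\ref{sec:sys}.

The first theorem concerns the open operators
\[
\cL^\e_{j,\om}f=\cL^\e_\om(\one_{I_j\setminus H^\e_{j,\om}}f),\qquad f\in\BV(I_j),\qquad H^\e_{j,\om}=\bigcup_{k\neq j}H^\e_{j,k,\om}.
\]
Let $\leb_j$ be Lebesgue measure restricted to $I_j$.

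\begin{theorem}[{\cite[Theorem 1.1]{GP2}}]\label{thm:open}
Assume \textup{(I1)--(I6)} and \textup{(P1)--(P5)}, and fix $j$. For small $\e\ge0$ and a.e.\ $\om$ there are $\lambda^\e_{j,\om}\in(0,1]$, $\phi^\e_{j,\om}\in\BV(I_j)$, and $\nu^\e_{j,\om}\in\BV^*(I_j)$ given by a finite Borel measure, such that
\[
\cL^\e_{j,\om}\phi^\e_{j,\om}=\lambda^\e_{j,\om}\phi^\e_{j,\sigma\om},\qquad
\nu^\e_{j,\sigma\om}\circ\cL^\e_{j,\om}=\lambda^\e_{j,\om}\nu^\e_{j,\om}.
\]
As $\e\to0$, uniformly in $\om$ outside a null set,
\begin{itemize}
\item[(a)] $\lambda^\e_{j,\om}=1-\e\sum_{k\ne j}\beta_{j,k,\om}+o(\e)$;
\item[(b)] $\|\nu^\e_{j,\om}-\leb_j\|_{\BV^*(I_j)}=O(\e)$;
\item[(c)] $\|\phi^\e_{j,\om}-\phi_j\|_{L^1}\to0$;
\item[(d)] $\sup_{H^\e_{j,\om}}|\phi^\e_{j,\om}-\phi_j|\to0$.
\end{itemize}
Moreover, there are $C>0$ and $\theta\in(0,1)$ such that, for small $\e$, a.e.\ $\om$, all $n$ and all $f\in\BV(I_j)$,
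\begin{itemize}
\item[(e)] $\big\|(\lambda^{\e\,(n)}_{j,\om})^{-1}\cL^{\e\,(n)}_{j,\om}f-\nu^\e_{j,\om}(f)\phi^\e_{j,\sigma^n\om}\big\|_{\BV(I_j)}\le C\theta^n\|f\|_{\BV(I_j)}$.
\end{itemize}
\end{theorem}

Let $G_\om$ be the $m\times m$ matrix with off-diagonal entries $\beta_{i,k,\om}$ and zero row sums. A bar denotes the average over $\Omega$. Let $(X_t)_{t\ge0}$ be the Markov chain with generator $\bar G$, and $\PP^j$ its law when $X_0=j$. Its $k$th holding time is $\mathcal T^M_k$, and its state after the $k$th jump is $z^M_k$.

For the maps, put $z(x)=i$ on $I_i$. Let $t^\e_{k,\om}(x)$ be the $k$th time $n\ge1$ at which $z(T^{\e\,(n)}_\om x)\neq z(T^{\e\,(n-1)}_\om x)$. Put $t^\e_{0,\om}=0$ and $\mathcal T^\e_{k,\om}=t^\e_{k,\om}-t^\e_{k-1,\om}$, and let $z^\e_{k,\om}(x)$ be the state entered at time $t^\e_{k,\om}(x)$.

\begin{theorem}[{\cite[Theorem 1.2]{GP2}}]\label{thm:jump}
Under the same assumptions, for a.e.\ $\om$, all states $j,r_1,\dots,r_q$ and all compact intervals $\Delta_1,\dots,\Delta_q$,
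\[
\lim_{\e\to0}\mu_j\big(\e\mathcal T^\e_{k,\om}\in\Delta_k,\ z^\e_{k,\om}=r_k\text{ for }k\le q\big)
=\PP^j\big(\mathcal T^M_k\in\Delta_k,\ z^M_k=r_k\text{ for }k\le q\big).
\]
\end{theorem}

For small $\e>0$ there is a unique random absolutely continuous invariant measure (RACIM) $d\mu^\e_\om=\phi^\e_\om\,d\leb$. Its density tends to $\phi^0=\sum_jp_j\phi_j$, where $p$ is the stationary probability vector of $\bar G$. Both facts are proved in Lemma~\ref{lem:racim}. For an observable $\psi:\Omega\times I\to\mathbb R$, put $\tilde\psi^\e_\om=\psi_\om-\mu^\e_\om(\psi_\om)$, let $\Psi_\om$ be the column vector with entries $\mu_j(\psi_\om)$, and set
\begin{equation}\label{eq:var}
\Gamma^\e_n(\om)=\int_I\tilde\psi^\e_{\sigma^n\om}\,\cL^{\e\,(n)}_\om(\tilde\psi^\e_\om\phi^\e_\om)\,d\leb,\qquad
(\Sigma^\e)^2=\int_\Omega\Gamma^\e_0\,d\PP+2\sum_{n\ge1}\int_\Omega\Gamma^\e_n\,d\PP.
\end{equation}

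\begin{theorem}[{\cite[Theorem 1.3]{GP2}}]\label{thm:diff}
Under the same assumptions, let $\psi$ be measurable, with $\esssup_\om\|\psi_\om\|_{\BV(I)}<\infty$ and $\langle p,\Psi_\om\rangle=0$ a.e. For each small $\e>0$ and a.e.\ $\om$, the law of
\[
\frac1{\sqrt n}\sum_{k=0}^{n-1}\tilde\psi^\e_{\sigma^k\om}\circ T^{\e\,(k)}_\om
\]
under $\mu^\e_\om$ converges weakly to $\mathcal N(0,(\Sigma^\e)^2)$. With $\odot$ the entrywise product,
\begin{equation}\label{eq:limit}
\lim_{\e\to0}\e(\Sigma^\e)^2=2\Big\langle p\odot\bar\Psi,\int_0^\infty e^{t\bar G}\bar\Psi\,dt\Big\rangle.
\end{equation}
\end{theorem}

\begin{remark}
These statements are slightly stronger than those of \cite{GP2}. We do not assume its conditions (P6) (unique RACIM), (P7) (behaviour at the boundary points) and (O1) (size of surviving branches), nor that $\Sigma^\e>0$. Jumps need not be between neighbours, and (b) comes with a rate. Mixing of $\mu_j$ is used in \cite{GP2} but is missing from its list of hypotheses. We list it, since it cannot be omitted; see Remark~\ref{rem:mix}.
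\end{remark}

All three proofs start from Lemma~\ref{lem:key}: after a large fixed number of iterates, a function of bounded variation is close to a combination of the $\phi_j$, in $L^1$ and also uniformly over the holes. Three observations then replace the earlier machinery.
\begin{itemize}
\item No orbit jumps twice in bounded time. Over such times the open cocycle is a restriction of the closed one, and Theorem~\ref{thm:open} follows from the contraction principle.
\item The flux through each hole is known up to $o(\e)$ for an evolving density, not only for an invariant one. Summing the fluxes determines the closed cocycle on the time scale $1/\e$, and this gives Theorem~\ref{thm:diff}.
\item The total flux is the expected number of jumps. Its convergence shows that a fine time grid is unlikely to miss a jump, and this gives Theorem~\ref{thm:jump}.
\end{itemize}
In particular, none of the three theorems is used to prove another.

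Several ingredients have precedents. For invariant densities, regularity over the holes and the balance of fluxes are the ideas of \cite{GHW}. They were adapted to random maps in \cite{BaV,GP1}, and averaging over blocks appears in \cite{GP1}. The passage from $L^1$ to $\BV$ contraction through a Lasota--Yorke inequality is standard \cite{CR}. Our use of it in Lemma~\ref{lem:decay}, and of that lemma to control the series \eqref{eq:var}, follows \cite{DW,GP2}. The counting argument is modelled on Kallenberg's convergence criterion for simple point processes \cite{Ka}. The CLT is proved with the usual twisted operators, as in \cite{DFGV}, but by a direct recursion.

\medskip\noindent
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sys} gives the assumptions and the finite-time estimate. Theorems~\ref{thm:open}, \ref{thm:jump} and \ref{thm:diff} are proved in Sections~\ref{sec:open}, \ref{sec:jump} and \ref{sec:diff}, and Section~\ref{sec:ex} contains two examples.

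\section{Preliminaries}\label{sec:prelim}
This section records our notation and the two classical facts that we need.

Integrals with no measure indicated are with respect to Lebesgue measure. We write $\|f\|_1$ for the $L^1$ norm and $\|f\|=\var(f)+\|f\|_1$ for the norm of $\BV=\BV(I)$. Elements of $\BV$ are taken right-continuous, and left-continuous at $1$. Then $\sup|f|\le\|f\|$ and $\|fg\|\le2\|f\|\|g\|$, and the unit ball of $\BV$ is compact in $L^1$. The Perron--Frobenius operator of a piecewise expanding map $T$ is
\begin{equation}\label{eq:PF}
\cL f(x)=\sum_{Ty=x}\frac{f(y)}{|T'(y)|}\qquad\text{for a.e.\ }x.
\end{equation}
It is a positive contraction of $L^1$, and $\int g\,\cL f=\int(g\circ T)f$ for bounded $g$.

\begin{theorem}[Hofbauer and Keller \cite{HK}]\label{thm:HK}
Let $T$ be a map of a compact interval $J$ with finitely many branches, each $C^2$ up to its endpoints, and with $\inf|T'|>1$. Suppose that $T$ has a unique ACIM, and that this measure is mixing. Then its density $\phi$ lies in $\BV(J)$, and there are $C>0$ and $\kappa<1$ such that $\|\cL^nf-\phi\int f\|_{\BV(J)}\le C\kappa^n\|f\|_{\BV(J)}$ for all $f\in\BV(J)$ and $n\geq0$.
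\end{theorem}

Throughout, $n_t=\lfloor t/\e\rfloor$ for $t\in\mathbb R$. We use the ergodic theorem in the following form.

\begin{lemma}\label{lem:birk}
Let $u:\Omega\to\mathbb R$ be bounded and measurable. For a.e.\ $\om$ and every $g\in L^1(\mathbb R)$,
\[
\lim_{\e\to0}\int_{\mathbb R}g(t)\,u(\sigma^{n_t}\om)\,dt=\bar u\int_{\mathbb R}g(t)\,dt.
\]
\end{lemma}
\begin{proof}
For $g=\one_{[0,s]}$ and $g=\one_{[-s,0]}$ this is Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, with a null set independent of $s$. These functions span a dense subspace of $L^1(\mathbb R)$.
\end{proof}

Unless stated otherwise, $C$ and $c$ are positive constants independent of $\e$, $\om$, the number of iterates and the function being iterated.

\section{Metastable systems and their perturbations}\label{sec:sys}
We now state the assumptions, numbered as in \cite{GP2}, and prove the estimate on which the rest of the paper depends. As in \cite{GHW,DW}, at a critical point a map takes both one-sided limits as values, and an orbit may continue with either.

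\subsection{The initial system}
\begin{itemize}
\item[\textbf{(I1)}] $T^0:I\to I$ has a critical set $\mathcal C^0=\{-1=c_0<\dots<c_d=1\}$, and each branch $T^0|_{(c_i,c_{i+1})}$ has a $C^2$ extension to a neighbourhood of $[c_i,c_{i+1}]$.
\item[\textbf{(I2)}] $|(T^0)'|\ge\Lambda>1$ off $\mathcal C^0$.
\item[\textbf{(I3)}] There is a set $\mathfrak B=\{-1=b_0<\dots<b_m=1\}$, $m\geq2$, such that $T^0$ maps the interior of each $I_j=[b_{j-1},b_j]$ into $I_j$.
\item[\textbf{(I4)}] $T^0|_{I_j}$ has a unique ACIM $\mu_j$, which is mixing. Its density $\phi_j$ is extended by zero to $I$.
\end{itemize}
The finite set $H^0=(T^0)^{-1}(\mathfrak B)\setminus\mathfrak B$ is the set of \emph{infinitesimal holes}.
\begin{itemize}
\item[\textbf{(I5)}] $T^{0\,(k)}(\mathcal C^0)\cap H^0=\emptyset$ for all $k\ge1$.
\item[\textbf{(I6)}] $\phi_j>0$ on $I_j\cap H^0$.
\end{itemize}

\begin{remark}\label{rem:mix}
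Mixing is assumed in \cite{DW} and is invoked explicitly in \cite[Section 6]{GP2}. It is also forced by the conclusion of Theorem~\ref{thm:open}: letting $\e\to0$ in (e) with $n$ fixed, and using (a)--(c), gives $\|\cL^{0\,(n)}f-\phi_j\int f\|_1\le C\theta^n\|f\|_{\BV(I_j)}$. Section~\ref{sec:nonmix} shows that Theorem~\ref{thm:jump} fails without it as well.
\end{remark}

For $f\in L^1$ and a row vector $v$, put
\[
\pi(f)=\Big(\int_{I_1}f,\dots,\int_{I_m}f\Big),\qquad \Phi(v)=\sum_jv(j)\phi_j,\qquad \Pi f=\Phi(\pi(f)).
\]
Row vectors carry the $\ell^1$ norm $|v|$, so $\|\Phi(v)\|_1=|v|$ and stochastic matrices have norm one. The operator $\Pi$ is a projection, and $\|\Pi f\|\le C\|f\|_1$. Theorem~\ref{thm:HK}, applied on each $I_j$, gives
\begin{equation}\label{eq:gap}
\|\cL^{0\,(n)}f-\Pi f\|\le C\kappa^n\|f\|.
\end{equation}

\subsection{The perturbations}
The following conditions need only hold outside a null set independent of $\e$. We delete the $\sigma$-orbit of that set, and assume them for all $\om$.
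\begin{itemize}
\item[\textbf{(P1)}] $\sigma$ is an invertible ergodic measure-preserving transformation of $(\Omega,\mathcal F,\PP)$. For each $\e$, the map $\om\mapsto T^\e_\om$ is measurable and has finite range, and $T^0_\om=T^0$.
\item[\textbf{(P2)}] $T^\e_\om:I\to I$ has critical points $-1=c^\e_{0,\om}<\dots<c^\e_{d,\om}=1$, and its branches extend to fixed neighbourhoods of the intervals $[c_i,c_{i+1}]$. As $\e\to0$, uniformly in $\om$, we have $c^\e_{i,\om}\to c_i$ and the extensions converge in $C^2$ to those of $T^0$.
\item[\textbf{(P3)}] All holes $H^\e_{i,k,\om}$ lie in the open $\rho_\e$-neighbourhood $U^\e$ of $H^0$, where $\rho_\e\to0$.
\item[\textbf{(P4)}] For $i\neq k$, $\mu_i(H^\e_{i,k,\om})=\e\beta_{i,k,\om}+o(\e)$ uniformly in $\om$. The functions $\beta_{i,k}\ge0$ are bounded and measurable, and $\beta_{i,k}\ge\beta^*>0$ if $|i-k|=1$.
\item[\textbf{(P5)}] There are $K\geq1$ and $\alpha\in(0,1)$ with $\|\cL^{\e\,(n)}_\om f\|\le K(\alpha^n\|f\|+\|f\|_1)$ for all $\e,\om,n$ and $f\in\BV$.
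\end{itemize}
By (P4), $\bar G$ is irreducible. By (P5), $\|\cL^{\e\,(n)}_\om\|\le2K$.

\begin{remark}\label{rem:orbits}
Any limit, as $\e\to0$ and with $\om$ allowed to vary, of perturbed orbit segments of a fixed length is an orbit segment of $T^0$. To see this, pass to a subsequence along which the same branches are used, and apply (P2).
\end{remark}

\subsection{Relaxation over the holes}
Define
\[
|f|_\e=\|f\|_1+\sup_{U^\e}|f|,\qquad
\delta_N(\e)=\sup_\om\sup_{\|f\|\le1}|\cL^{\e\,(N)}_\om f-\Pi f|_\e .
\]

\begin{lemma}\label{lem:key}
We have $\lim_{N\to\infty}\limsup_{\e\to0}\delta_N(\e)=0$. Moreover, $\leb(H^\e_{i,k,\om})\le C\e$ for small $\e$.
\end{lemma}
\begin{proof}
Fix $N$. By \eqref{eq:gap}, the first claim follows once we show that
\begin{equation}\label{eq:compare}
|\cL^{\e\,(N)}_\om f-\cL^{0\,(N)}f|_\e\le(2\Lambda^{-N}+o(1))\|f\|
\end{equation}
as $\e\to0$, uniformly in $\om$ and $f$.

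The $L^1$ part is well known (compare \cite{Ke}) and has a short proof. Take any sequences $\e_l\to0$ and $\om_l$. For continuous $f$, \eqref{eq:PF} and (P2) show that $\cL^{\e_l}_{\om_l}f\to\cL^0f$ boundedly and almost everywhere. As these operators are contractions of $L^1$, they converge strongly. Hence their $N$-fold products converge strongly, and so uniformly on compact subsets of $L^1$, such as the unit ball of $\BV$.

Now fix $h\in H^0$. Let $Y$ be the finite set of points from which an orbit of $T^0$ reaches $h$ at time $N$. By (I5), these orbits avoid $\mathcal C^0$ at times $0,\dots,N-1$. Choose disjoint closed intervals $V_y$, centred at the points $y\in Y$, whose images at these times also avoid $\mathcal C^0$. By (P2), $T^{\e\,(N)}_\om\to T^{0\,(N)}$ in $C^1(V_y)$, uniformly in $\om$. So, for $(x,\e)$ near $(h,0)$, the point $x$ has exactly one $T^{\e\,(N)}_\om$-preimage in each $V_y$, and this preimage tends to $y$ as $(x,\e)\to(h,0)$. By Remark~\ref{rem:orbits}, $x$ has no other preimages. Thus \eqref{eq:PF} gives
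\begin{equation}\label{eq:local}
\Big|\cL^{\e\,(N)}_\om f(x)-\sum_{y\in Y}\frac{f(y)}{|(T^{0\,(N)})'(y)|}\Big|
\le\Lambda^{-N}\sum_{y\in Y}\var_{V_y}(f)+o(1)\sup|f|\le(\Lambda^{-N}+o(1))\|f\|
\end{equation}
as $(x,\e)\to(h,0)$, uniformly in $\om$ and $f$. This holds first for almost every $x$, and then for every $x$ by right-continuity. It includes the case $\e=0$. Subtracting that case proves \eqref{eq:compare}.

Finally, take $\e=0$ and $f=\phi_i$ in \eqref{eq:local}. The oscillation of $\phi_i$ at $h$ is at most $2\Lambda^{-N}\|\phi_i\|$ for every $N$, so $\phi_i$ is continuous at $h$. By (I6), $\phi_i\ge c$ on $I_i\cap U^\e$ for small $\e$. The second claim now follows from (P3) and (P4).
\end{proof}

\section{The open system}\label{sec:open}
In this section we prove Theorem~\ref{thm:open}. The later sections do not depend on it.

Fix $j$. Extension by zero identifies $\BV(I_j)$ with a closed subspace of $\BV$, with an equivalent norm. Write $A_\om=\cL^\e_{j,\om}$ and $H_\om=H^\e_{j,\om}$. By the definition of $A_\om$ and Lemma~\ref{lem:key},
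\begin{equation}\label{eq:leak}
\int A_\om f=\int f-\int_{H_\om}f,\qquad\Big|\int_{H_\om}f\Big|\le C\e|f|_\e\le C\e\|f\|.
\end{equation}

\begin{lemma}\label{lem:restrict}
Fix $n$. For small $\e$, all $\om$ and all $f\in\BV(I_j)$, we have $A^{(n)}_\om f=\one_{I_j}\cL^{\e\,(n)}_\om f$.
\end{lemma}
\begin{proof}
The two sides agree unless a positive measure set of orbits leaves $I_j$ and returns by time $n$. Such orbits visit the holes twice. Suppose that this occurs for arbitrarily small $\e$. Then (P3) and Remark~\ref{rem:orbits} give an orbit $x_0,\dots,x_k$ of $T^0$ with $k\ge1$ and $x_0,x_k\in H^0$. By (I5), none of $x_0,\dots,x_{k-1}$ is critical. In particular $x_1\in\mathfrak B$. A non-critical point of $\mathfrak B$ is fixed, by continuity and (I3). Hence $x_k\in\mathfrak B$, which contradicts $x_k\in H^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
For $\e=0$ take $1$, $\phi_j$ and $\leb_j$. Let $\e>0$. By Lemma~\ref{lem:restrict} and (P5), there is $K_1$ such that, for each fixed $n$ and small $\e$,
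\begin{equation}\label{eq:openLY}
\|A^{(n)}_\om f\|\le K_1(\alpha^n\|f\|+\|f\|_1).
\end{equation}
If $f\in\BV(I_j)$ and $\int f=0$, then $\Pi f=0$. Applying (P5) from time $k=\lfloor n/2\rfloor$ on, we then get $\|A^{(n)}_\om f\|\le C(\alpha^k+\delta_k(\e))\|f\|$. Put $R=\max\{4K_1,\|\phi_j\|\}$. By Lemma~\ref{lem:key} we can fix $N$ such that $\alpha^NR\le1$ and, for small $\e$,
\begin{equation}\label{eq:contract}
\|A^{(n)}_\om f\|\le\frac{\|f\|}{4(1+R)}\qquad\text{if }\int f=0\text{ and }n\in\{N,N+1\}.
\end{equation}

\step{1}{Construction of the densities and multipliers.}
Let $D=\{f\in\BV(I_j):f\ge0,\ \int f=1,\ \|f\|\le R\}$ and $n\in\{N,N+1\}$. For $f\in D$ and small $\e$, \eqref{eq:leak} and \eqref{eq:openLY} give $\int A^{(n)}_\om f\ge\frac12$ and $\|A^{(n)}_\om f\|\le R/2$. So $F^n_\om f=A^{(n)}_\om f/\int A^{(n)}_\om f$ defines a map of $D$ into itself. It is $\frac12$-Lipschitz, by \eqref{eq:contract} and the identity
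\[
F^n_\om f-F^n_\om g=\frac{A^{(n)}_\om(f-g)-(F^n_\om g)\int A^{(n)}_\om(f-g)}{\int A^{(n)}_\om f}.
\]
Hence the two maps $(f_\om)\mapsto(F^n_{\sigma^{-n}\om}f_{\sigma^{-n}\om})$, for $n=N$ and $n=N+1$, are contractions of $D^\Omega$ with the complete supremum metric. They commute, so they have the same fixed point $(\varphi_\om)$. It is measurable, being the limit of the iterates of the constant family $\phi_j$. Both $\varphi_{\sigma\om}$ and $A_\om\varphi_\om$ are positive multiples of $A^{(N+1)}_{\sigma^{-N}\om}\varphi_{\sigma^{-N}\om}$. By \eqref{eq:leak}, therefore,
\begin{equation}\label{eq:lambda}
A_\om\varphi_\om=\lambda_\om\varphi_{\sigma\om},\qquad\lambda_\om=1-\int_{H_\om}\varphi_\om\in[1-C\e,1].
\end{equation}
We set $\phi^\e_{j,\om}=\varphi_\om$ and $\lambda^\e_{j,\om}=\lambda_\om$, and take $\e$ so small that $\lambda^{(N)}_\om\geq\frac12$.

\step{2}{Proof of (a), (c) and (d).}
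Fix any $n$. For small $\e$, Lemma~\ref{lem:restrict} gives
$\lambda^{(n)}_\om\varphi_{\sigma^n\om}-\phi_j=\one_{I_j}(\cL^{\e\,(n)}_\om-\Pi)\varphi_\om$. Thus
\[
\sup_\om|\varphi_\om-\phi_j|_\e\le R\delta_n(\e)+Cn\e.
\]
Letting $\e\to0$ and then $n\to\infty$ shows that the left side tends to zero, which proves (c) and (d). By \eqref{eq:leak} and \eqref{eq:lambda}, it follows that $1-\lambda_\om=\mu_j(H_\om)+o(\e)$. With (P4), this is (a).

\step{3}{Construction of the measures, and proof of (b) and (e).}
For $f\in\BV(I_j)$, write
\[
(\lambda^{(n)}_\om)^{-1}A^{(n)}_\om f=\zeta_n\varphi_{\sigma^n\om}+w_n,\qquad\zeta_n\in\mathbb R,\quad\int w_n=0.
\]
If $g=(\lambda^{(k)}_{\sigma^n\om})^{-1}A^{(k)}_{\sigma^n\om}w_n$, then
\[
\zeta_{n+k}-\zeta_n=\int g,\qquad w_{n+k}=g-\varphi_{\sigma^{n+k}\om}\int g .
\]
By \eqref{eq:contract}, $\|w_{n+N}\|\le\frac12\|w_n\|$. By \eqref{eq:openLY}, $\|w_{n+k}\|\le C\|w_n\|$ for $k<N$. So $\|w_n\|\le C\theta^n\|f\|$ with $\theta=2^{-1/N}$. Taking $k=1$ and using \eqref{eq:leak}, we get $|\zeta_{n+1}-\zeta_n|\le C\e\theta^n\|f\|$. Hence $\nu_\om(f)=\lim_n\zeta_n$ exists, and
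\begin{equation}\label{eq:nu}
|\nu_\om(f)-\zeta_n|\le C\e\theta^n\|f\|.
\end{equation}
With $\nu^\e_{j,\om}=\nu_\om$, this proves (e), and the case $n=0$ of \eqref{eq:nu} is (b). The definition shows that $\nu_\om$ is linear and positive, and that $\nu_{\sigma\om}\circ A_\om=\lambda_\om\nu_\om$.

For an interval $J\subset I_j$, \eqref{eq:nu} gives $0\le\nu_\om(\one_J)\le2^n\leb(J)+C\theta^n$ for all $n$. So $x\mapsto\nu_\om(\one_{[b_{j-1},x]})$ is continuous and non-decreasing. Its Stieltjes measure agrees with $\nu_\om$ on step functions. By positivity the two agree on $\BV(I_j)$, since each of its elements is a uniform limit of step functions.
\end{proof}

\section{The jump processes}\label{sec:jump}
In this section we compare the closed cocycle with a product of stochastic matrices, and deduce Theorem~\ref{thm:jump}.

\subsection{The averaged Markov jump process}
For small $\e$ the matrices $M^\e_\om=\Id+\e G_\om$ are stochastic. They act on row vectors, so we put $M^{\e\,(n)}_\om=M^\e_\om M^\e_{\sigma\om}\cdots M^\e_{\sigma^{n-1}\om}$. For real $s<t$, suppressing $\om$, let
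\[
M^\e_{s,t}=M^{\e\,(n_t-n_s)}_{\sigma^{n_s}\om},\qquad\cL^\e_{s,t}=\cL^{\e\,(n_t-n_s)}_{\sigma^{n_s}\om}.
\]

\begin{lemma}\label{lem:avg}
For a.e.\ $\om$ and all $s<t$, we have $M^\e_{s,t}\to e^{(t-s)\bar G}$ as $\e\to0$.
\end{lemma}
\begin{proof}
For $0<\tau\le1$, expanding the product gives
\[
M^\e_{s,s+\tau}=\Id+\e\sum_{n_s\le n<n_{s+\tau}}G_{\sigma^n\om}+O((\tau+\e)^2).
\]
By Lemma~\ref{lem:birk}, $\limsup_{\e\to0}|M^\e_{s,s+\tau}-e^{\tau\bar G}|\le C\tau^2$. Divide $[s,t]$ into $k$ equal parts and telescope. All factors are stochastic, so $\limsup_{\e\to0}|M^\e_{s,t}-e^{(t-s)\bar G}|\le C(t-s)^2/k$ for large $k$. Let $k\to\infty$.
\end{proof}

\subsection{The balance of mass}
\begin{lemma}\label{lem:flux}
Fix $0<s<S$. Put $f_n=\cL^{\e\,(n)}_\om f$, $v_n=\pi(f_n)$ and
\[
d_n=\sum_{i\ne k}\Big|\int_{H^\e_{i,k,\sigma^n\om}}f_n-\e\,v_n(i)\beta_{i,k,\sigma^n\om}\Big|.
\]
As $\e\to0$, uniformly in $\om$ and in $\|f\|\le1$,
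\[
\sum_{n<n_S}d_n\to0\qquad\text{and}\qquad\max_{n_s\le n\le n_S}\big\|f_n-\Phi(v_0M^{\e\,(n)}_\om)\big\|_1\to0.
\]
\end{lemma}
\begin{proof}
By (P5), $\|f_n\|\le2K$. The holes have length $O(\e)$, so $d_n\le C\e$ for all $n$. Fix $N$ and let $n\ge N$. The function $g=f_n-\Pi f_{n-N}$ satisfies $|g|_\e\le2K\delta_N(\e)$, and $f_n-\Pi f_n=g-\Pi g$. Hence
\begin{equation}\label{eq:equil}
|f_n-\Pi f_n|_\e\le C\delta_N(\e).
\end{equation}
The integral of $\Pi f_n$ over a hole $H\subset I_i$ is $v_n(i)\mu_i(H)$. So \eqref{eq:equil} and (P4) give $d_n\le C\e\delta_N(\e)+o(\e)$, uniformly in $n\ge N$. Therefore
\[
\sum_{n<n_S}d_n\le CN\e+CS\delta_N(\e)+o(1).
\]
The first claim follows from Lemma~\ref{lem:key}, on letting $\e\to0$ and then $N\to\infty$.

The mass of $I_k$ changes by what enters minus what leaves:
\[
v_{n+1}(k)-v_n(k)=\sum_{i\ne k}\Big(\int_{H^\e_{i,k,\sigma^n\om}}f_n-\int_{H^\e_{k,i,\sigma^n\om}}f_n\Big).
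\]
Thus $|v_{n+1}-v_nM^\e_{\sigma^n\om}|\le2d_n$. As the matrices are stochastic, $|v_n-v_0M^{\e\,(n)}_\om|\le2\sum_{l<n}d_l$. Together with \eqref{eq:equil} and $\Pi f_n=\Phi(v_n)$, this proves the second claim.
\end{proof}

\begin{corollary}\label{cor:semigroup}
For a.e.\ $\om$, all real $s<t$ and all $f\in L^1$,
\[
\cL^\e_{s,t}f\to\Phi\big(\pi(f)e^{(t-s)\bar G}\big)\quad\text{in }L^1\text{ as }\e\to0.
\]
\end{corollary}
\begin{proof}
For $f\in\BV$, apply Lemma~\ref{lem:flux} on the fibre $\sigma^{n_s}\om$, which its uniformity allows, and then Lemma~\ref{lem:avg}. The general case follows since $\BV$ is dense in $L^1$ and the operators are contractions.
\end{proof}

\subsection{Approximation of jumps}
\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Fix $\om$ for which Corollary~\ref{cor:semigroup} holds and Lemma~\ref{lem:birk} holds for every $\beta_{i,k}$. On $(I,\mu_j)$ consider the right-continuous process $Z^\e_t(x)=z(T^{\e\,(n_t)}_\om x)$. Its holding times are exactly $\e\mathcal T^\e_{k,\om}$, and its successive states are $z^\e_{k,\om}$. Write $\Delta_k=[a_k,a_k']$ and fix an integer $S>\sum_k(|a_k'|+1)$. For a step path $Z$, let $J(Z)$ be its number of jumps in $(0,S]$.

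\step{1}{The finite-dimensional distributions of $Z^\e$ converge to those of $X$.}
Let $0=s_0<s_1<\dots<s_l$ and $i_0=j$. Strong limits of contractions can be composed, so Corollary~\ref{cor:semigroup} gives
\begin{align*}
\mu_j(Z^\e_{s_1}=i_1,\dots,Z^\e_{s_l}=i_l)
&=\int\one_{I_{i_l}}\cL^\e_{s_{l-1},s_l}\cdots\one_{I_{i_1}}\cL^\e_{s_0,s_1}\phi_j\\
&\longrightarrow\prod_{k=1}^l\big(e^{(s_k-s_{k-1})\bar G}\big)_{i_{k-1}i_k}.
\end{align*}

\step{2}{The expected number of jumps converges.}
Jumps correspond to visits to the holes. By Lemma~\ref{lem:flux} with $f=\phi_j$,
\[
\int J(Z^\e)\,d\mu_j=\sum_{n<n_S}\sum_{i\ne k}\int_{H^\e_{i,k,\sigma^n\om}}f_n
=\sum_{i\ne k}\int_0^Sv_{n_t}(i)\beta_{i,k,\sigma^{n_t}\om}\,dt+o(1).
\]
By Step 1, $v_{n_t}(i)\to(e^{t\bar G})_{ji}$ boundedly. By Lemma~\ref{lem:birk}, the right side therefore tends to $\sum_{i\ne k}\bar\beta_{i,k}\int_0^S(e^{t\bar G})_{ji}\,dt$. This is $\mathbb E^jJ(X)$, because $X$ jumps from $i$ to $k$ at rate $\bar\beta_{i,k}$.

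\step{3}{Sampling on a fine grid misses no jump, with high probability.}
Let $1/\tau\geq2$ be an integer. For a path $Z$, let $[Z]_t=Z_{\tau\lfloor t/\tau\rfloor}$ be the sampled path. Then $J([Z])\le J(Z)$, with equality exactly when each cell $(l\tau,(l+1)\tau]\subset(0,S]$ contains at most one jump of $Z$. Call $Z$ \emph{good} in that case. Up to time $S$, a good path and its sampled path visit the same states in the same order, and corresponding holding times differ by less than $\tau$.

Put $\eta_\tau=\mathbb E^j(J(X)-J([X]))$. By dominated convergence, $\eta_\tau\to0$ as $\tau\to0$. The probability that $X$ is not good is at most $\eta_\tau$. Since $J([Z])$ depends on finitely many values of $Z$, Steps 1 and 2 give
\[
\limsup_{\e\to0}\mu_j(Z^\e\text{ is not good})\le\lim_{\e\to0}\int\big(J(Z^\e)-J([Z^\e])\big)\,d\mu_j=\eta_\tau.
\]

For $|\gamma|\le1$, let $E_\gamma$ be the set of paths whose $k$th jump leads to $r_k$ and whose $k$th holding time lies in $[a_k-\gamma,a'_k+\gamma]$, for all $k\le q$. By the choice of $S$, membership of $E_\gamma$ is decided on $[0,S]$. So Step 1 gives $\mu_j([Z^\e]\in E_\gamma)\to\PP^j([X]\in E_\gamma)$. Passing from $Z^\e$ to $[Z^\e]$, to $[X]$ and then to $X$, we obtain
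\begin{align*}
\limsup_{\e\to0}\mu_j(Z^\e\in E_0)&\le\PP^j([X]\in E_\tau)+\eta_\tau\le\PP^j(X\in E_{2\tau})+2\eta_\tau,\\
\liminf_{\e\to0}\mu_j(Z^\e\in E_0)&\ge\PP^j([X]\in E_{-\tau})-\eta_\tau\ge\PP^j(X\in E_{-2\tau})-2\eta_\tau.
\end{align*}
The holding times of $X$ have no atoms, so both bounds tend to $\PP^j(X\in E_0)$ as $\tau\to0$.
\end{proof}

\section{The diffusion coefficient}\label{sec:diff}
In this section we prove Theorem~\ref{thm:diff}. We first deduce from Lemma~\ref{lem:flux} that memory is lost on the time scale $1/\e$, uniformly in $\om$.

\begin{lemma}\label{lem:decay}
For small $\e>0$, all $\om$, all $n$, and all $f\in\BV$ with $\int f=0$,
\[
\|\cL^{\e\,(n)}_\om f\|\le Ce^{-c\e n}\|f\|.
\]
\end{lemma}
\begin{proof}
Let $B$ be the entrywise infimum of the matrices $G_\om$, and let $L=\lfloor1/\e\rfloor$. Entrywise, $M^{\e\,(L)}_\om\ge(\Id+\e B)^L\to e^B$. By (P4), $B$ is irreducible with non-negative off-diagonal entries, so all entries of $e^B$ are positive. Hence there is $a>0$ such that, for small $\e$, all entries of every $M^{\e\,(L)}_\om$ are at least $a$. Subtracting $a$ from each entry shows that $|vM^{\e\,(L)}_\om|\le(1-ma)|v|$ whenever $v$ has zero sum.

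Fix $k\geq1$ with $K(1-ma)^k\le\frac14$. By (P5) and Lemma~\ref{lem:flux}, for small $\e$ and all $\om$,
\[
\|\cL^{\e\,(kL+L)}_\om f\|\le2K^2\alpha^L\|f\|+K\|\cL^{\e\,(kL)}_\om f\|_1\le\big(\tfrac14+o(1)\big)\|f\|\le\tfrac12\|f\|.
\]
Iterate this, and bound the remaining iterates by $2K$.
\end{proof}

The limit in the next lemma was first found in \cite{GP1}.

\begin{lemma}\label{lem:racim}
For small $\e>0$ there is a measurable family of probability densities with $\cL^\e_\om\phi^\e_\om=\phi^\e_{\sigma\om}$, unique up to null sets. It satisfies $\|\phi^\e_\om\|\le C$. For a.e.\ $\om$, we have $\phi^\e_\om\to\phi^0$ in $L^1$ as $\e\to0$.
\end{lemma}
\begin{proof}
The densities $\cL^{\e\,(n)}_{\sigma^{-n}\om}\phi^0$ are uniformly bounded in $\BV$. The $n$th differs from any later one by the image under $\cL^{\e\,(n)}_{\sigma^{-n}\om}$ of a function with zero integral and bounded norm. By Lemma~\ref{lem:decay} they converge to a measurable equivariant family, with
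\[
\|\phi^\e_\om-\cL^{\e\,(n)}_{\sigma^{-n}\om}\phi^0\|\le Ce^{-c\e n}.
\]
Since $p$ is stationary, Corollary~\ref{cor:semigroup} gives $\cL^\e_{-t,0}\phi^0\to\phi^0$ in $L^1$. Hence, for a.e.\ $\om$, $\limsup_{\e\to0}\|\phi^\e_\om-\phi^0\|_1\le Ce^{-ct}$ for every $t>0$.

Let $(h_\om)$ be another equivariant family of probability densities. By Lemma~\ref{lem:decay} and density of $\BV$ in $L^1$, $\|h_{\sigma^n\om}-\phi^\e_{\sigma^n\om}\|_1\to0$ for a.e.\ $\om$. The $\PP$-integral of this bounded quantity does not depend on $n$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
After deleting an invariant null set, we may assume that the hypotheses on $\psi$ hold for all $\om$. Constants may now depend on $\psi$. The function $\tilde\psi^\e_\om\phi^\e_\om$ has zero integral and bounded norm, so
\begin{equation}\label{eq:corr}
|\Gamma^\e_n(\om)|\le Ce^{-c\e n}.
\end{equation}
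In particular the series \eqref{eq:var} converges.

\step{1}{The limit of the variance.}
Rewrite \eqref{eq:var} as
\begin{equation}\label{eq:GK}
\e(\Sigma^\e)^2=2\int_\Omega\int_0^\infty\Gamma^\e_{n_t}(\om)\,dt\,d\PP(\om)+O(\e).
\end{equation}
By Lemma~\ref{lem:racim} and the centering condition, for a.e.\ $\om$ we have $\mu^\e_\om(\psi_\om)\to0$, and so $\tilde\psi^\e_\om\phi^\e_\om\to\psi_\om\phi^0$ in $L^1$. The row vector $y_\om=\pi(\psi_\om\phi^0)=(p\odot\Psi_\om)^T$ has zero sum. As $\bar G$ is irreducible, $|y_\om e^{t\bar G}|\le Ce^{-ct}$.

In the definition of $\Gamma^\e_n$ we may replace $\tilde\psi^\e_{\sigma^n\om}$ by $\psi_{\sigma^n\om}$, because the other factor has zero integral. These functions are uniformly bounded, so Corollary~\ref{cor:semigroup} gives, for a.e.\ $\om$ and all $t>0$,
\[
\Gamma^\e_{n_t}(\om)-y_\om e^{t\bar G}\Psi_{\sigma^{n_t}\om}\to0.
\]
Both terms are $O(e^{-ct})$. By dominated convergence and Lemma~\ref{lem:birk},
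\[
\int_0^\infty\Gamma^\e_{n_t}(\om)\,dt\to\int_0^\infty y_\om e^{t\bar G}\bar\Psi\,dt\qquad\text{for a.e.\ }\om.
\]
The left side is bounded by \eqref{eq:corr}, so we may integrate this limit over $\Omega$. Also $e^{t\bar G}\bar\Psi$ decays exponentially, since $\langle p,\bar\Psi\rangle=0$. Thus \eqref{eq:GK} yields \eqref{eq:limit}.

\step{2}{The quenched CLT.}
Fix $\e$ and $\om$. In this step constants may depend on $\e$, and functions are complex-valued. Put $\psi_k=\tilde\psi^\e_{\sigma^k\om}$, $h_k=\phi^\e_{\sigma^k\om}$ and $\cL_l^k=\cL^{\e\,(k-l)}_{\sigma^l\om}$. For small real $\xi$, define
\[
g_0=h_0,\qquad g_{k+1}=\cL_k^{k+1}(e^{i\xi\psi_k}g_k),\qquad\chi_k=\int g_k.
\]
Then $\chi_k$ is the characteristic function at $\xi$ of $\sum_{l<k}\psi_l\circ T^{\e\,(l)}_\om$ under $\mu^\e_\om$. In particular $|\chi_k|\le1$. Set $w_k=g_k-\chi_kh_k$ and $u_k=(e^{i\xi\psi_k}-1)g_k$. From $g_{k+1}=\cL_k^{k+1}(g_k+u_k)$ and $w_0=0$ we get
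\begin{equation}\label{eq:duhamel}
\chi_{k+1}-\chi_k=\int u_k,\qquad w_k=\sum_{l<k}\cL_l^k\Big(u_l-h_l\int u_l\Big).
\end{equation}
Since $\|u_l\|\le C|\xi|(1+\|w_l\|)$, Lemma~\ref{lem:decay} gives $\|w_k\|\le C|\xi|(1+\max_{l<k}\|w_l\|)$. By induction, $\|w_k\|=O(|\xi|)$ uniformly in $k$ for small $\xi$.

It follows that $u_l=i\xi\chi_l\psi_lh_l+O(\xi^2)$ in $\BV$. As $\int\psi_lh_l=0$, we get $\chi_{l+1}-\chi_l=O(\xi^2)$. So, for $l<k$, the function $u_l-h_l\int u_l-i\xi\chi_k\psi_lh_l$ has zero integral and norm $O((k-l)\xi^2)$. A second use of Lemma~\ref{lem:decay} in \eqref{eq:duhamel} gives
\[
w_k=i\xi\chi_k\sum_{l<k}\cL_l^k(\psi_lh_l)+O(\xi^2).
\]
Therefore, uniformly in $k$,
\[
\chi_{k+1}-\chi_k=i\xi\int\psi_kw_k-\frac{\xi^2}2\chi_k\int\psi_k^2h_k+O(|\xi|^3)=-\frac{\xi^2}2s_k\chi_k+O(|\xi|^3),
\]
where $s_k=\Gamma^\e_0(\sigma^k\om)+2\sum_{n=1}^k\Gamma^\e_n(\sigma^{k-n}\om)$ is bounded. Equivalently, $\chi_{k+1}=e^{-\xi^2s_k/2}\chi_k+O(|\xi|^3)$. Take $\xi=x/\sqrt n$ with $x$ fixed, and iterate $n$ times. All partial products of the exponential factors are bounded, so
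\[
\chi_n=\exp\Big(-\frac{x^2}{2n}\sum_{k<n}s_k\Big)+O(n^{-1/2}).
\]
By \eqref{eq:corr}, the function $s=\Gamma^\e_0+2\sum_{n\ge1}\Gamma^\e_n\circ\sigma^{-n}$ is bounded, and $s_k-s(\sigma^k\om)\to0$. Its mean is $(\Sigma^\e)^2$. By Birkhoff's theorem, $\chi_n\to e^{-x^2(\Sigma^\e)^2/2}$ for a.e.\ $\om$ and all $x$. L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}
We end with the example treated in \cite{GP2}, and with one that shows the role of mixing.

\subsection{Random paired tent maps}
Let $a,b:\Omega\to[\beta^*,1]$ be measurable with finite range. Horan's paired tent maps \cite{Ho} are
\[
T^\e_\om(x)=\begin{cases}-1+(1+\e b_\om)(1-|2x+1|),&x<0,\\ \phantom{-}1-(1+\e a_\om)(1-|2x-1|),&x>0.\end{cases}
\]
The full tent map is mixing, and the other assumptions are checked in \cite[Section 8]{GP1} and \cite[Section 7]{GP2}. Here $\beta_{1,2}=b$, $\beta_{2,1}=a$ and $p=(\bar a,\bar b)^T/(\bar a+\bar b)$. The centering condition gives $\bar a\bar\Psi(1)+\bar b\bar\Psi(2)=0$, and hence $\bar G\bar\Psi=-(\bar a+\bar b)\bar\Psi$. So \eqref{eq:limit} recovers the formula of \cite[Section 7]{GP2}:
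\[
\lim_{\e\to0}\e(\Sigma^\e)^2=\frac{2\bar b}{\bar a(\bar a+\bar b)}\,\bar\Psi(2)^2.
\]

\subsection{A non-mixing initial system}\label{sec:nonmix}
Rescale $I$ to $[-3,3]$, with $I_1=[-3,0]$ and $I_2=[0,3]$. Let $W$ be the $1$-periodic function equal to $\big|2|2x-1|-1\big|$ on $[0,1]$, which has four full linear branches there. Define
\[
T^0=\begin{cases}-1-W&\text{on }[-3,-2],\\ -2W&\text{on }[-2,0],\\ 1+W&\text{on }[0,1]\cup[2,3],\\ W&\text{on }[1,2].\end{cases}
\]
The unique ACIMs $\mu_1$ and $\mu_2$ are uniform on $[-2,0]$ and $[0,2]$. The second is not mixing, since $T^0$ exchanges $[0,1]$ and $[1,2]$.

Let $\sigma$ exchange the two points of $\Omega=\{0,1\}$, and take distinct $a_0,a_1>0$. Define $T^\e_\om$ by replacing $W$ with $W-\e a_\om(1-W)$ on $[-2,0]\cup[1,2]$. The holes shrink to $H^0$, which consists of the zeros of $W$ in these two intervals. All forward images of critical points are integers, so (I5) holds. The branches have fixed domains and slopes of modulus at least $4$, so (P5) is the classical Lasota--Yorke inequality. The remaining assumptions, other than mixing, are immediate.

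The open operator on $I_2$ sends $\one_{[0,1]}$ to $\one_{[1,2]}$, and $\one_{[1,2]}$ to $(1+\e a_\om)^{-1}\one_{[0,1]}$. Each half of $\mu_2$ therefore meets the hole at every second step, always on the same fibre. Hence
\[
\lim_{\e\to0}\mu_2(\e\mathcal T^\e_{1,\om}>t)=\tfrac12\big(e^{-a_0t/2}+e^{-a_1t/2}\big).
\]
This is not an exponential law, so the conclusion of Theorem~\ref{thm:jump} fails.

\end{document}
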